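\documentclass[11pt]{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbf G_{\mathrm m,\Q}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\twext}{\mathbin{\tilde\boxtimes}}
\newcommand{\twtimes}{\mathbin{\tilde\times}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

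\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of the Hodge Satake equivalence]{A short proof of the Satake equivalence for Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fedorov's Tannakian description of the $G_\cO$-equivariant pure polarizable Hodge modules on the affine Grassmannian of a reductive group $G$. One exact sequence on a fiber of the convolution morphism shows that convolution preserves Tate objects. The whole Tannakian structure then lifts from perverse sheaves, so no fusion product of Hodge modules is needed. The same argument proves the mixed version of the theorem.
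\end{abstract}

\maketitle

\section{Introduction and Main Results}
Let $G$ be a connected reductive group over $\C$, with loop group $G_\cK$ and jet group $G_\cO$, where $\cK=\C((t))$ and $\cO=\C[[t]]$. The affine Grassmannian $\Gr_G=G_\cK/G_\cO$, taken with its reduced structure, is an increasing union of projective varieties, each consisting of finitely many $G_\cO$-orbits. The orbits $\Gr^\lambda=G_\cO\cdot t^\lambda$ are indexed by the set $X_+$ of dominant cocharacters. The dimension of $\Gr^\lambda$ is $d_\lambda:=2\rho(\lambda)$, where $2\rho$ is the sum of the positive roots of $G$.

\subsection{Recollection on the classical equivalence}\label{sect:classical}
Write $\cP$ for the category of $G_\cO$-equivariant perverse sheaves on $\Gr_G$ with rational coefficients, and $\check G_\Q$ for the split Langlands dual group. We use the geometric Satake equivalence of Lusztig, Drinfeld, Ginzburg and Mirkovi\'c--Vilonen in the following form~\cite[(1.1), Sect.~4--7]{MV}. The category $\cP$ is semisimple. Its simple objects are the intersection complexes $I_\lambda$ of the orbit closures, and their endomorphisms are scalars. Convolution $\star$ makes $\cP$ a symmetric monoidal category, and total cohomology $\mathrm H^\bullet$ induces a symmetric monoidal equivalence
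\begin{equation}\label{eq:Satake}
    \cP=\Rep_\Q\check G_\Q
\end{equation}
sending $I_\lambda$ to the irreducible representation with highest weight $\lambda$. The commutativity constraint here includes the sign correction of~\cite[Sect.~6]{MV}.

Viewing $2\rho$ as a cocharacter of $\check G_\Q$, we get a central element $(2\rho)(-1)$. It defines a $\Z/2\Z$-grading on~\eqref{eq:Satake}, in which $I_\lambda$ has the parity of $d_\lambda$. For $n\in\Z$, let $\cP_n$ be the component of parity $n$.

\subsection{The equivalence for pure polarizable Hodge modules}\label{sect:statement}
Let $\MH^{G_\cO}(\Gr_G)$ be the direct sum, over all weights, of the categories of equivariant pure polarizable rational Hodge modules on $\Gr_G$. Passing to the underlying perverse sheaf gives a faithful functor $\Rat$ from this category to $\cP$. We recall from~\cite{Fedorov} the category on the dual side.

\subsubsection{The square root of the Tate twist}
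Let $\cC$ be either the category $\MH(pt)$ of direct sums of pure polarizable Hodge structures, or the category $\MHM(pt)$ of graded-polarizable mixed Hodge structures. The category $\cC[\sqrt T]$ is the product of two copies of $\cC$, indexed by a parity $\epsilon\in\{0,1\}$. We write $\cH\langle\epsilon\rangle$ for the object $\cH$ of the copy $\epsilon$; it plays the role of the Tate twist $\cH(\epsilon/2)$. The tensor product is
\begin{equation}\label{eq:sqrt}
    \cH\langle\epsilon\rangle\otimes\cH'\langle\epsilon'\rangle:=(\cH\otimes\cH')(k)\langle\epsilon''\rangle,
    \quad\text{where }\epsilon+\epsilon'=2k+\epsilon'',
\end{equation}
with the constraints of the underlying vector spaces. If $\cH$ is pure of weight $w$, then $\cH\langle\epsilon\rangle$ is given degree $w-\epsilon$.

\subsubsection{The twisted tensor product}
The category $\Rep_\Q\check G_\Q\boxtimes\cC[\sqrt T]$ consists of finite formal sums of symbols $V\boxtimes E$, with
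\[
    \Hom(V\boxtimes E,V'\boxtimes E')=\Hom(V,V')\otimes_\Q\Hom(E,E')
\]
and the factorwise tensor product. The degree of $V\boxtimes E$ is that of $E$. The even component
\[
    \cR(\cC):=\bigl(\Rep_\Q\check G_\Q\boxtimes\cC[\sqrt T]\bigr)^+
\]
consists of the sums of objects $V\boxtimes\cH\langle\epsilon\rangle$ with $V$ of parity $\epsilon$. It is neutral Tannakian. Indeed, by Schur's lemma it is the abelian category $\bigoplus_{\lambda\in X_+}\cC$; the object $V\boxtimes\cH\langle\epsilon\rangle$ has the dual $V^*\boxtimes\cH^*(-\epsilon)\langle\epsilon\rangle$; and sending this object to the vector space $V\otimes\Rat\cH$ is a fiber functor.

Our aim is a simple proof of the main theorem of~\cite{Fedorov}.

\begin{theorem}[Fedorov]\label{th:pure}
Convolution of Hodge modules admits unique associativity, commutativity and unit constraints lifting those of $\cP$. With these constraints and the fiber functor $\mathrm H^\bullet\circ\Rat$, the category $\MH^{G_\cO}(\Gr_G)$ is neutral Tannakian. One has a canonical tensor equivalence
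\[
    \MH^{G_\cO}(\Gr_G)=\bigl(\Rep_\Q\check G_\Q\boxtimes\MH(pt)[\sqrt T]\bigr)^+,
\]
which matches weights with degrees and identifies the fiber functors.
\end{theorem}

\subsection{The equivalence for Tate Hodge modules}
The direct sums of Tate twists of the intersection Hodge modules of orbit closures form a full subcategory $\Tate^{G_\cO}(\Gr_G)$. Let $\check G_\Q\times^{\mu_2}\Gm$ be the quotient of $\check G_\Q\times\Gm$ by the subgroup generated by $((2\rho)(-1),-1)$. We grade its representations so that $z\in\Gm$ acts by $z^{-n}$ in degree $n$.

\begin{theorem}[Fedorov]\label{th:Tate}
The subcategory $\Tate^{G_\cO}(\Gr_G)$ is stable under convolution. One has a canonical tensor equivalence
\[
    \Tate^{G_\cO}(\Gr_G)=\Rep_\Q(\check G_\Q\times^{\mu_2}\Gm),
\]
which matches weights with degrees and identifies the fiber functors.
\end{theorem}

\subsection{The equivalence for mixed Hodge modules}
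The next statement is~\cite[Thm.~3]{Fedorov}, where its proof is sketched. Our argument covers it with no extra work.

\begin{theorem}\label{th:mixed}
The category $\MHM^{G_\cO}(\Gr_G)$ of equivariant mixed Hodge modules is neutral Tannakian in the manner described in Theorem~\ref{th:pure}. One has a canonical tensor equivalence
\[
    \MHM^{G_\cO}(\Gr_G)=\bigl(\Rep_\Q\check G_\Q\boxtimes\MHM(pt)[\sqrt T]\bigr)^+,
\]
which identifies the fiber functors.
\end{theorem}

\subsection{Relation to earlier work}
Both the proof in~\cite{Fedorov} and ours start from Saito's theory and from~\cite{MV}. In both, the essential point is that Tate objects are stable under convolution, and the functor giving the equivalence is Fedorov's.

Fedorov reaches this point at the end. He first proves smooth descent for Hodge modules, constructs the commutativity constraint by fusion on a Beilinson--Drinfeld Grassmannian, and constructs duals. A second use of fusion shows that cohomology is a monoidal functor to Hodge structures. Finally, he computes this functor using semi-infinite orbits and deduces the stability, following an idea he credits to Gaitsgory.

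We prove the stability first, by one exact sequence (Proposition~\ref{pr:Tate}). Since $\Rat$ is fully faithful on Tate objects of a given weight, the constraints and the duals then come from $\cP$, and none of the steps just listed is needed. We also make no appeal to the description of Hodge modules by variations of Hodge structure, to purity of direct images, or, in the mixed case, to a computation of extension groups of Hodge modules. Fedorov's fusion formula and his monoidal functor to Hodge structures are not part of the three theorems, and we do not reprove them.

The ideas we combine are known in other settings. Multiplicity spaces for a semismall map are described by the top-dimensional components of its fibers in~\cite{BM}; see~\cite{dCM} for Hodge-theoretic and motivic refinements, and~\cite{Haines} and~\cite[Sect.~2.1]{ZhuMixed} for convolution morphisms. The proof of Proposition~\ref{pr:Tate}(ii) is this standard degree count, carried out in Hodge structures. For the $\ell$-adic analogue of the stability see~\cite[Lemma~5.5.14]{ZhuIntro}. Richarz and Scholbach~\cite{RS} control the constraints of their motivic Satake category through a realization functor, after obtaining the Tate property from cell pavings. A version for perverse Nori motives is developed in~\cite{Pham}. No result of the papers mentioned in this paragraph, or of~\cite{Fedorov}, is used in our proofs.

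\subsection{Notation and conventions}
A variety is a reduced separated scheme of finite type over $\C$, and $a$ always denotes the morphism to the point. We fix the basis $2\pi\sqrt{-1}$ of $\Q(1)$, so that Tate twists do not change underlying vector spaces or perverse sheaves. This convention is already used in Section~\ref{sect:statement}. A morphism $\phi$ of Hodge modules is said to \emph{lift} $\Rat\phi$. Canonical isomorphisms are written as equalities.

\subsection{Organization of the paper}
Section~\ref{sect:Hodge} lists the facts taken from Saito's theory. Section~\ref{sect:Gr} describes the equivariant Hodge modules and defines their convolution. Theorems~\ref{th:pure} and~\ref{th:Tate} are proved in Section~\ref{sect:proof}, and Theorem~\ref{th:mixed} in Section~\ref{sect:mixed}.

\section{Hodge modules on varieties}\label{sect:Hodge}
\subsection{Saito's formalism}
We use the following facts; see~\cite[Thm.~0.1, Sect.~2.17, 3.8, 4.2--4.5]{Saito}.

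\begin{itemize}
\item[(S1)] For a variety $Y$, the category $\MHM(Y)$ of mixed Hodge modules is abelian, and $\Rat\colon\MHM(Y)\to\Perv_\Q(Y)$ is exact and faithful. The polarizable Hodge modules of weight $n$ are the objects that are pure of weight $n$. They are stable under subquotients, and a non-zero pure object has only one weight.
\item[(S2)] The functors $f^*,f_*,f_!,f^!,\boxtimes$ lift from constructible complexes to $D^b\MHM$. So do the adjunctions, base change, the equality $f_!=f_*$ for proper $f$, the compatibility of $\boxtimes$ with $f^*$ and $f_!$, and the triangle $j_!j^*\to\Id\to i_*i^*$ for complementary open and closed embeddings. Direct image identifies Hodge modules on a closed subvariety with Hodge modules supported on it.
\item[(S3)] For $\cH\in\MHM(pt)$, the functor $\cH\otimes-:=\cH\boxtimes-$ is exact, and weights add when both factors are pure. If $Y$ is irreducible and $j\colon U\to Y$ is a smooth dense open subset, then $\IC_Y:=j_{!*}(a^*\Q[\dim Y])$ is independent of $U$ and pure of weight $\dim Y$. Here $j_{!*}$ is the image of $H^0j_!\to H^0j_*$.
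\end{itemize}

By (S1), lifts are unique. One may also apply $\Rat$ to check that a diagram of Hodge modules commutes, that a morphism is invertible, or that a cohomology object of a complex vanishes.

For $\cF\in\MHM(Y)$ and a locally closed subset $i\colon Z\to Y$, put $H^k_c(Z,\cF):=H^k(a_!i^*\cF)\in\MHM(pt)$. If $Z$ has dimension $e$, then $H_c^k(Z,\Q)=0$ for $k>2e$, and
\begin{equation}\label{eq:top}
    H^{2e}_c(Z,\Q)\text{ is a direct sum of copies of }\Q(-e).
\end{equation}
Indeed, removing a closed subset of smaller dimension does not change this group. So we may take $Z$ smooth of pure dimension $e$ and use Poincar\'e duality.

\subsection{Inverse images and intermediate extensions}
For $f$ smooth of relative dimension $e$, set $f^\dagger:=f^*[e]$. This functor is t-exact, as one sees after applying $\Rat$.

\begin{lemma}\label{lm:formal}
(i) If $f$ is smooth and surjective with connected fibers, then $f^\dagger$ is fully faithful on mixed Hodge modules.

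(ii) If $U$ is smooth and connected, $\cF\in\MHM(U)$, and $\Rat\cF$ is a shifted constant sheaf, then $\cF\simeq a^\dagger\cH$ for some $\cH\in\MHM(pt)$.

(iii) If $j\colon U\to Y$ is an open embedding, $\cF\in\MHM(Y)$, and $\Rat\cF$ is an intermediate extension from $U$, then $\cF=j_{!*}j^*\cF$.
\end{lemma}
\begin{proof}
On the abelian categories, $f^\dagger$ has the right adjoint $H^{-e}f_*$. In~(i) the unit of this adjunction is invertible, because this holds for perverse sheaves~\cite[Prop.~4.2.5]{BBD}. In~(ii) the counit $a^\dagger H^{-\dim U}a_*\cF\to\cF$ is invertible, because this holds for constant sheaves. In~(iii) consider
\begin{equation}\label{eq:adj}
    H^0j_!j^*\cF\to\cF\to H^0j_*j^*\cF.
\end{equation}
Applying $\Rat$ shows that the first arrow is surjective and the second is injective.
\end{proof}

Let $Y$ and $Y'$ be irreducible, $j\colon U\to Y$ a smooth dense open subset, and $f\colon Y'\to Y$ a smooth morphism in the second formula below. Then
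\begin{equation}\label{eq:IC}
    \cH\otimes\IC_Y=j_{!*}a^\dagger\cH,\qquad f^\dagger\IC_Y=\IC_{Y'},\qquad\IC_Y\boxtimes\IC_{Y'}=\IC_{Y\times Y'}.
\end{equation}
Each formula holds for the underlying perverse sheaves and is evident on a smooth dense open subset, so it follows from Lemma~\ref{lm:formal}(iii).

\section{Convolution on $\MHM^{G_\cO}(\Gr_G)$}\label{sect:Gr}
\subsection{Equivariant Hodge modules}
A mixed Hodge module $\cF$ on $\Gr_G$ is one on some closed finite union of orbits $Y$, and $Y$ may be enlarged freely. For large $r$, the group $G_\cO$ acts on $Y$ through the connected algebraic group $K:=G(\C[t]/t^r)$. An equivariant structure is an isomorphism $s\colon\pr^\dagger\cF\to\act^\dagger\cF$ on $K\times Y$ satisfying the cocycle condition.

For perverse sheaves and connected $K$, the cocycle condition holds exactly when the restriction $s_1$ of $s$ to $\{1\}\times Y$ is the identity. Such an $s$ is unique, and all morphisms respect it. By faithfulness of $\Rat$, the same is true for Hodge modules. Any isomorphism $s$ can be normalized by passing to $s\circ\pr^\dagger(s_1^{-1})$. Thus $\MHM^{G_\cO}(\Gr_G)$ is the full subcategory of those $\cF$ for which $\pr^\dagger\cF\simeq\act^\dagger\cF$. By (S1), $\MH^{G_\cO}(\Gr_G)$ is its full subcategory of direct sums of pure objects.

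Let $\IC_\lambda$ be the intersection Hodge module of $\overline{\Gr^\lambda}$, and let $i_\lambda$ be the embedding of the point $t^\lambda$. We have
\begin{equation}\label{eq:stalk}
    H^{-d_\lambda}i_\lambda^*(\cH\otimes\IC_\lambda)=\cH.
\end{equation}

\begin{proposition}\label{pr:objects}
A mixed Hodge module $\cF$ on $\Gr_G$ is equivariant if and only if $\Rat\cF\in\cP$. The functor
\[
    \bigoplus_{\lambda\in X_+}\MHM(pt)\to\MHM^{G_\cO}(\Gr_G)\colon(\cH_\lambda)\mapsto\bigoplus_\lambda\cH_\lambda\otimes\IC_\lambda
\]
is an equivalence. The image of $(\cH_\lambda)$ is pure of weight $n$ if and only if each $\cH_\lambda$ is pure of weight $n-d_\lambda$.
\end{proposition}
\begin{proof}
By~\eqref{eq:IC}, both pullbacks of $\cH\otimes\IC_\lambda$ are equal to $\cH\otimes\IC_{K\times\overline{\Gr^\lambda}}$, so this module is equivariant. Clearly $\Rat$ takes equivariant modules to $\cP$.

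Next we show, by induction on the length of $\Rat\cF$, that every $\cF$ with $\Rat\cF\in\cP$ is in the essential image. Let $\cF\ne0$, and let $j$ be the embedding of an orbit $\Gr^\lambda$ that is open in the support of $\cF$. Let $\cF'$ be the image of the first arrow in~\eqref{eq:adj}, and $\cF''$ the kernel of the second. The perverse sheaf $\Rat\cF$ is semisimple, and $j^*$ kills all its simple summands other than $I_\lambda$. Hence $\Rat\cF'$ is its $I_\lambda$-isotypic component, and $\Rat\cF''$ is the sum of the other isotypic components. Therefore $\cF=\cF'\oplus\cF''$. By Lemma~\ref{lm:formal}(ii,iii) and~\eqref{eq:IC} we have $\cF'\simeq j_{!*}a^\dagger\cH=\cH\otimes\IC_\lambda$ for some $\cH$, and the induction hypothesis applies to $\cF''$.

The functor is faithful by~\eqref{eq:stalk}. To see that it is full, take $\phi\colon\cH\otimes\IC_\lambda\to\cH'\otimes\IC_\mu$. If $\lambda\ne\mu$, then $\Rat\phi=0$. If $\lambda=\mu$, then $\Rat\phi=u\otimes\Id$ for a linear map $u$. By~\eqref{eq:stalk}, $u$ is a morphism of Hodge structures, and so $\phi=u\otimes\Id$.

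Finally, $\mathrm{gr}^W_w\cH_\lambda\otimes\IC_\lambda$ is a subquotient of $\cH_\lambda\otimes\IC_\lambda$ and is pure of weight $w+d_\lambda$ by (S3). This gives the last assertion.
\end{proof}

\subsection{Convolution of Hodge modules}
Let $\cF_1$ and $\cF_2$ be equivariant mixed Hodge modules on closed finite unions of orbits $Y_1$ and $Y_2$, and let $G_\cO$ act on $Y_2$ through $K$. Let $P\to Y_1$ be the $K$-torsor induced by $G_\cK\to\Gr_G$. Put $Y_1\twtimes Y_2:=P\times^KY_2$. In the usual diagram
\[
    Y_1\times Y_2\xleftarrow{\ p\ }P\times Y_2\xrightarrow{\ q\ }Y_1\twtimes Y_2\xrightarrow{\ m\ }\Gr_G
\]
the morphisms $p$ and $q$ are $K$-torsors, the variety $Y_1\twtimes Y_2$ is projective, and $m$ comes from the action of $G_\cK$.

\begin{definition}
The twisted product $\cF_1\twext\cF_2$ is a mixed Hodge module on $Y_1\twtimes Y_2$ equipped with an isomorphism $q^\dagger(\cF_1\twext\cF_2)\simeq p^\dagger(\cF_1\boxtimes\cF_2)$. The convolution is $\cF_1\star\cF_2:=m_*(\cF_1\twext\cF_2)$.
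\end{definition}

The twisted product exists. By Proposition~\ref{pr:objects} it is enough to exhibit it for $\cH\otimes\IC_\lambda$ and $\cH'\otimes\IC_\mu$, and by~\eqref{eq:IC} we can take
\begin{equation}\label{eq:twisted}
    (\cH\otimes\cH')\otimes\IC_X,\quad\text{where }X:=\overline{\Gr^\lambda}\twtimes\overline{\Gr^\mu}.
\end{equation}
By Lemma~\ref{lm:formal}(i), it is unique up to a unique isomorphism and functorial in $\cF_1$ and $\cF_2$. Its defining property persists when $Y_1$, $Y_2$ or $K$ is enlarged, so it does not depend on them.

Convolution in $\cP$ is defined by the same recipe~\cite[Sect.~4]{MV}. Thus
\[
    \Rat(\cF_1\star\cF_2)=\Rat\cF_1\star\Rat\cF_2\in\cP.
\]
It follows that $\cF_1\star\cF_2$ is concentrated in degree zero, and it is equivariant by Proposition~\ref{pr:objects}. Since $\cH\otimes-$ commutes with $\boxtimes$, with inverse images and with $m_*$, the evident isomorphism of perverse sheaves lifts to
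\begin{equation}\label{eq:linear}
    (\cH_1\otimes\cF_1)\star(\cH_2\otimes\cF_2)=(\cH_1\otimes\cH_2)\otimes(\cF_1\star\cF_2).
\end{equation}

We will need one geometric fact, the semismallness of $m$ \cite[Lemma~4.4]{MV}. The variety $Y_1\twtimes Y_2$ is stratified by the smooth varieties $S=\Gr^\lambda\twtimes\Gr^\mu$, of dimension $d_\lambda+d_\mu$. Whenever the intersection below is non-empty,
\begin{equation}\label{eq:semismall}
    2\dim\bigl(S\cap m^{-1}(t^\nu)\bigr)\le\dim S-d_\nu\qquad(\nu\in X_+).
\end{equation}

\section{The Satake equivalence for pure Hodge modules}\label{sect:proof}
\subsection{Tate Hodge modules of a given weight}\label{sect:Tate}
Let $\Tate_n$ be the weight $n$ part of $\Tate^{G_\cO}(\Gr_G)$. Its objects are isomorphic to direct sums of modules $\Q(k)\otimes\IC_\lambda$ with $d_\lambda-2k=n$.

\begin{proposition}\label{pr:Tate}
(i) The functor $\Rat\colon\Tate_n\to\cP_n$ is an equivalence.

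(ii) We have $\Tate_n\star\Tate_{n'}\subset\Tate_{n+n'}$.
\end{proposition}
\begin{proof}
(i) For each $\lambda$ with $d_\lambda\equiv n\pmod2$ there is exactly one $k$ with $d_\lambda-2k=n$. The corresponding modules have only scalar endomorphisms and no morphisms to each other, and $\Rat$ takes them to the simple objects of $\cP_n$.

(ii) By~\eqref{eq:linear}, it suffices to show that $\IC_\lambda\star\IC_\mu\in\Tate_d$, where $d=d_\lambda+d_\mu$. By~\eqref{eq:twisted} and Proposition~\ref{pr:objects},
\[
    \IC_\lambda\star\IC_\mu=m_*\IC_X\simeq\bigoplus_\nu\cH_\nu\otimes\IC_\nu
\]
for some mixed Hodge structures $\cH_\nu$. Fix $\nu$ with $\cH_\nu\ne0$, and let $F\subset X$ be the fiber of $m$ over $t^\nu$. By~\eqref{eq:stalk} and base change, $\cH_\nu$ is a direct summand of $H_c^{-d_\nu}(F,\IC_X)$. On the open stratum $U:=\Gr^\lambda\twtimes\Gr^\mu$ the module $\IC_X$ is $a^*\Q[d]$, so we have an exact sequence of mixed Hodge structures
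\[
    H_c^{d-d_\nu}(F\cap U,\Q)\to H_c^{-d_\nu}(F,\IC_X)\to H_c^{-d_\nu}(F\setminus U,\IC_X).
\]

The last term vanishes. Indeed, let $S\ne U$ be a stratum of $X$. By the support conditions for $I_\lambda$ and $I_\mu$, the stalks of $\Rat\IC_X=I_\lambda\twext I_\mu$ along $S$ lie in degrees at most $-\dim S-1$. By~\eqref{eq:semismall}, the group $H_c^k(F\cap S,\IC_X)$ can be non-zero only for
\[
    k\le(\dim S-d_\nu)+(-\dim S-1)=-d_\nu-1.
\]
As $F\setminus U$ is stratified by the finitely many subsets $F\cap S$, the vanishing follows.

Thus $\cH_\nu$ is a quotient of $H_c^{d-d_\nu}(F\cap U,\Q)$. Put $e:=\dim(F\cap U)$. This cohomology group is non-zero, so $d-d_\nu\le2e$, and~\eqref{eq:semismall} forces equality. By~\eqref{eq:top}, $\cH_\nu$ is a direct sum of copies of $\Q(-e)$. Since $d_\nu+2e=d$, we get $\cH_\nu\otimes\IC_\nu\in\Tate_d$.
\end{proof}

Let $L_n\colon\cP_n\to\Tate_n$ be the inverse of $\Rat$. Together with the identification $\Rat\circ L_n=\Id$, it is unique up to a unique isomorphism. The identity maps of $A\star A'$ and of $A$ lift to isomorphisms
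\begin{equation}\label{eq:L}
    L_n(A)\star L_{n'}(A')=L_{n+n'}(A\star A'),\qquad L_{n-2k}(A)=\Q(k)\otimes L_n(A).
\end{equation}
Indeed, in each formula both sides are Tate of the same weight (for the first, by Proposition~\ref{pr:Tate}(ii)), so Proposition~\ref{pr:Tate}(i) applies.

\subsection{Proof of Theorem~\ref{th:pure}}\label{sect:main}
Let $\cC=\MH(pt)$, and identify $\Rep_\Q\check G_\Q$ with $\cP$ by~\eqref{eq:Satake}. Forgetting Hodge structures gives a symmetric monoidal functor
\[
    \omega\colon\cR(\cC)\to\cP\colon A\boxtimes\cH\langle\epsilon\rangle\mapsto\Rat\cH\otimes A,
\]
and the fiber functor of $\cR(\cC)$ is $\mathrm H^\bullet\circ\omega$. Define
\[
    \Phi\colon\cR(\cC)\to\MH^{G_\cO}(\Gr_G)\colon A\boxtimes\cH\langle\epsilon\rangle\mapsto\cH\otimes L_{-\epsilon}(A).
\]
Then $\Rat\circ\Phi=\omega$.

\emph{The functor $\Phi$ is a graded equivalence.} Recall that $\cR(\cC)=\bigoplus_{\lambda\in X_+}\cC$. On the summand indexed by $\lambda$, with $\epsilon$ the parity of $d_\lambda$, we have
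\[
    \Phi(I_\lambda\boxtimes\cH\langle\epsilon\rangle)=\cH\bigl(\tfrac{d_\lambda+\epsilon}2\bigr)\otimes\IC_\lambda.
\]
Tate twists are autoequivalences of $\cC$, so $\Phi$ is an equivalence by Proposition~\ref{pr:objects}. If $\cH$ has weight $w$, the right-hand side has weight $w-\epsilon$, as required.

\emph{The functor $\Phi$ respects products.} It sends the unit object to $\IC_0$. Let $R=A\boxtimes\cH\langle\epsilon\rangle$ and $R'=A'\boxtimes\cH'\langle\epsilon'\rangle$, and write $\epsilon+\epsilon'=2k+\epsilon''$ as in~\eqref{eq:sqrt}. By~\eqref{eq:linear} and~\eqref{eq:L},
\begin{equation}\label{eq:monoidal}
\begin{aligned}
    \Phi(R)\star\Phi(R')&=(\cH\otimes\cH')\otimes L_{-\epsilon-\epsilon'}(A\star A')\\
    &=(\cH\otimes\cH')(k)\otimes L_{-\epsilon''}(A\star A')=\Phi(R\otimes R').
\end{aligned}
\end{equation}
Extend this isomorphism to direct sums. By construction it lifts the structure isomorphism $\omega(R)\star\omega(R')=\omega(R\otimes R')$. Since $\Rat$ is faithful, it is natural in $R$ and $R'$.

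\emph{The Tannakian structure.} Transport the associativity, commutativity and unit constraints of $\cR(\cC)$ along the equivalence $\Phi$ and the isomorphism~\eqref{eq:monoidal}. We obtain constraints for $\star$ which make $\Phi$ a symmetric monoidal equivalence. Because $\omega$ is symmetric monoidal and~\eqref{eq:monoidal} lifts its structure isomorphism, these constraints lift those of $\cP$. By faithfulness of $\Rat$, they are the only such lifts. Moreover, $\Rat\circ\Phi=\omega$ is an isomorphism of tensor functors, so $\Phi$ identifies $\mathrm H^\bullet\circ\Rat$ with the fiber functor of $\cR(\cC)$. As $\cR(\cC)$ is neutral Tannakian, so is $\MH^{G_\cO}(\Gr_G)$. \qed

\begin{remark}
This is the Tannakian structure of~\cite{Fedorov}. The convolution and the fiber functor are defined there in the same way. The constraints constructed there also lift those of $\cP$, once the fusion constraint is taken with the sign mentioned in Section~\ref{sect:classical}. By uniqueness they are equal to ours.
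\end{remark}

\subsection{Proof of Theorem~\ref{th:Tate}}
Stability under convolution is Proposition~\ref{pr:Tate}(ii). By~\eqref{eq:Satake}, a representation of $\check G_\Q\times^{\mu_2}\Gm$ is a finite graded sum $\bigoplus_nA_n$ with $A_n\in\cP_n$. Send it to $\bigoplus_nL_n(A_n)$. This is a graded equivalence by Proposition~\ref{pr:Tate}(i), and it respects products by~\eqref{eq:L}. Its composition with $\Rat$ is the symmetric monoidal functor of restriction to $\check G_\Q$. Hence it identifies the fiber functors and, by faithfulness of $\Rat$, respects the constraints. \qed

\section{The mixed case}\label{sect:mixed}
We prove Theorem~\ref{th:mixed}. Proposition~\ref{pr:objects} and the isomorphism~\eqref{eq:linear} were established for mixed Hodge modules, and~\eqref{eq:L} involves only Tate objects. So take $\cC=\MHM(pt)$ in Section~\ref{sect:main}, and let $\Phi$ take values in $\MHM^{G_\cO}(\Gr_G)$. Semisimplicity of $\cC$ was not used there, and the argument applies word for word, with the sentence about weights omitted. \qed

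\end{document}
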